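\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}

\title{Short Proofs for Channel Coding at Low Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the capacity $C$ of a channel is very small, the size of the best code of
length $n$ is governed by $\kappa=nC$. Fereydounian, Hassani, Jamali, and
Mahdavifar made this precise through a Poisson law for the binary erasure channel
(BEC) and a third-order Gaussian law for the binary symmetric channel (BSC). We
give short proofs of both laws at full strength. For the BEC, we bound the maximum
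and the variance of the binomial-to-Poisson likelihood ratio and apply the
Cauchy--Schwarz inequality. For the BSC, one threshold serves for both
achievability and converse, and the estimates reduce to the Berry--Esseen theorem
and a geometric series. The proofs also give smaller constants for the BEC and
lower the remainder for the BSC from $\cO(\log\log\kappa)$ to $\cO(1)$.
\end{abstract}

\section{Introduction}

Let $M^*(n,p_e)$ be the largest number of messages that $n$ uses of a channel can
carry with average error probability at most $p_e$. For a fixed channel with
capacity $C$ and dispersion $V>0$, the normal approximation \cite{PPV} reads
\begin{equation}\label{normal}
\log_2M^*(n,p_e)=nC-\sqrt{nV}\,Q^{-1}(p_e)+\cO(\log n),
\end{equation}
where $Q$ is the standard normal tail function. The remainder depends on the
channel. Hence \eqref{normal} cannot be applied as it stands when $C$ shrinks as
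$n$ grows.

Fereydounian, Hassani, Jamali, and Mahdavifar \cite{FHJM} found the laws that take
its place in this \emph{low-capacity} regime. Their main finite-length results are
\cite[Theorem~1]{FHJM} for the BEC and \cite[Theorem~2]{FHJM} for the BSC. This
paper gives a simpler proof of each. The results of \cite{FHJM} on the Gaussian
channel and on code design are not treated here.

\subsection{Problem Motivation}

A narrowband or deep-space link may spend thousands of channel uses on a few dozen
bits \cite{FHJM}. An error of order $\log n$ is then a sizable part of the message,
so error terms should be measured against $\kappa=nC$. In \cite{FHJM} this is
achieved with sharp probability inequalities followed by several pages of
estimates. It is natural to ask whether those inequalities are needed, and whether
the $\log\log\kappa$ term that results for the BSC is really present. We show that
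the answer to both questions is no.

\subsection{Related Work}

For the BEC, the coding problem reduces to two binomial averages by arguments that
go back to Elias \cite{Elias}; see also \cite{PPV}. In \cite{FHJM} these averages
are compared with Poisson averages through two non-uniform bounds of Zacharovas and
Hwang \cite{ZH}, which rest on a complex integral form of the Charlier--Parseval
identity. Each direction then takes an application of Jensen's inequality and the
evaluation of a double sum.

Our comparison draws on the Poisson approximation literature. The use of the
$\chi^2$ distance with Parseval's identity and Cauchy--Schwarz comes from
\cite{ZH}; the asymptotics of that distance were found earlier in \cite{BV}.
Zacharovas \cite{Z} gave a quicker $\chi^2$ bound, by recursion on $n$, for success
probabilities $p$ with $p^2e^p<1$. Kontoyiannis, Harremo\"es, and Johnson
\cite{KHJ} combined a discrete score function with the Poisson Poincar\'e
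inequality, and Lemma~\ref{ratio}(ii) adapts their idea. The inequality in
Lemma~\ref{ratio}(i) appears in the work of D\"umbgen, Samworth, and Wellner
\cite{DSW}. Everything we use from these papers is proved below.

For the BSC, the achievability proof in \cite{FHJM} splits the random coding union
bound at two radii. It uses Talagrand's tail inequality \cite{Tal}, Stirling's
formula, the Berry--Esseen theorem, bounds on $Q^{-1}$, and an entropy expansion at
each radius. The converse goes through binary hypothesis testing.

The work closest to our BSC argument concerns a \emph{fixed} channel. There the
term $\frac12\log_2n$ is due to Polyanskiy, Poor, and Verd\'u
\cite[Theorem~52]{PPV}. It was extended to other channels in \cite{Pol}, refined by
Moulin \cite{Moulin}, and recently rederived by Elkayam and Feder \cite{EF}. The
usual route first estimates the pairwise error probability and then estimates its
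average. The mechanism behind both steps, geometric decay combined with
anti-concentration \cite[Lemma~47]{PPV}, is also the one we use. Our converse is
the threshold argument of Wolfowitz \cite{Wolf} and of Verd\'u and Han \cite{VH}.

\subsection{Our Contributions}

For the BEC, we use the fact that the binomial-to-Poisson likelihood ratio is
bounded and satisfies a first-order difference equation. Together these give its
variance bound without complex integration or recursion on $n$, for every erasure
probability. One summation by parts then replaces the pointwise bound of \cite{ZH}
and the Jensen steps of \cite{FHJM}.

For the BSC, we merge the two steps of the fixed-channel argument into one
geometric series with an explicit sum. At a suitable threshold, that sum equals the
loss in the converse. This yields a two-sided inequality with an absolute constant,
valid for every blocklength and crossover probability. No tail inequality or
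hypothesis-testing bound is needed, and there are no channel-dependent constants
to track.

\subsection{Content Organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:limits} states the
results and relates them to those of \cite{FHJM}, and Section~\ref{sec:con}
concludes. The complete proofs are in Appendices~\ref{app:bec} and~\ref{app:bsc},
which can be read independently.

\section{Preliminaries}\label{sec:prelim}

The channel BEC($\epsilon$) erases each bit independently with probability
$\epsilon\in(0,1)$ and has capacity $1-\epsilon$. The channel BSC($\delta$) flips
each bit independently with probability $\delta\in(0,1)$ and has capacity
$1-h_2(\delta)$, where $h_2$ is the binary entropy function.

Fix the channel and the blocklength $n$. For real $M>0$, let $P^*(M)$ be the least
average error probability of a code with $\lceil M\rceil$ messages. Discarding the
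worst message of a code does not raise its average error probability. Thus $P^*$ is
nondecreasing, and
\begin{equation}\label{equiv}
M^*(n,p_e)\ge M\quad\Longleftrightarrow\quad P^*(M)\le p_e.
\end{equation}
By a \emph{random code} we mean $\lceil M\rceil$ independent uniform words of
$\{0,1\}^n$. Its expected error probability is an upper bound on $P^*(M)$. The
transmitted word has fewer than $M$ competitors, each uniform and independent of
the transmitted word and the noise.

\section{Fundamental Limits}\label{sec:limits}

\subsection{The Low-Capacity Regime}

As in \cite{FHJM}, the error probability $p_e\in(0,1)$ is a fixed constant, the
channel may vary with $n$, and $\kappa=nC$ is small compared with $n$. Constants in
$\cO(\cdot)$ may depend on $p_e$, but not on $n$ or on the channel. The BEC law
requires no restriction on $\kappa$. The BSC law is stated in \cite{FHJM} for
$\kappa^{3/2}=o(n)$, and we prove it for $\kappa^{3/2}\le n$.

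\subsection{The Binary Erasure Channel}

Write $\cP_\lambda(x)=\sum_{0\le r<x}e^{-\lambda}\lambda^r/r!$ and define
\begin{align*}
\fP_1(M)&=\cP_\kappa(\log_2M)+Me^{-\kappa/2}\bigl(1-\cP_{\kappa/2}(\log_2M)\bigr),\\
\fP_2(M)&=\cP_\kappa(\log_2M)-\frac{e^\kappa}{M}\,\cP_{2\kappa}(\log_2M).
\end{align*}
These would be the union bound and the counting bound on $P^*(M)$ if the number of
unerased bits were exactly Poisson. The theorem gives the cost of its being
binomial.

\begin{theorem}[Poisson Law for the BEC]\label{thm:bec}
Consider $n\ge1$ uses of $\mathrm{BEC}(\epsilon)$. Put $\kappa=n(1-\epsilon)$, and
take any
\begin{equation}\label{alphas}
\alpha_1\ge\frac{1-\epsilon}{\sqrt2\,\epsilon},\qquad
\alpha_2\ge\frac{1-\epsilon}{\epsilon\sqrt\kappa}.
\end{equation}
Then $M_1\le M^*(n,p_e)\le M_2$ for all $M_1,M_2>0$ such that
\begin{align}
\fP_1(M_1)+2\alpha_2\sqrt{\fP_1(M_1)}+\alpha_1\sqrt{\cP_\kappa(\log_2M_1)}
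  &\le p_e,\label{M1}\\
\fP_2(M_2)-\alpha_2\sqrt{\fP_2(M_2)}-\alpha_1\sqrt{\cP_\kappa(\log_2M_2)}
  &\ge p_e.\label{M2}
\end{align}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bec}.
\end{proof}

Theorem~1 of \cite{FHJM} is the case
\[
\alpha_1=\frac{\sqrt2\,(\sqrt e-1)(1-\epsilon)}{\epsilon^{3/2}},\qquad
\alpha_2=\frac{\sqrt6\,(\sqrt e-1)(1-\epsilon)}{\epsilon^2\sqrt\kappa}.
\]
These values satisfy \eqref{alphas} because $\sqrt e-1>\frac12$ and $\epsilon<1$.

\subsection{The Binary Symmetric Channel}

Let $\kappa=n(1-h_2(\delta))$. For $\delta<\frac12$, put
\[
\rho=\frac{\delta}{1-\delta},\qquad v=\sqrt{n\delta(1-\delta)},\qquad
\sigma=v\log_2\frac1\rho,\qquad s=(1-\rho)v.
\]
Here $\sigma$ is the quantity $\sqrt{nV}$ of \eqref{normal}. At low capacity, both
$\sigma$ and $s$ have order $\sqrt\kappa$.

The idea is to compare $P^*(M)$ with the probability that the likelihood ratio of
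the transmitted word is at most a threshold $t$. The converse loses $t/M$ in this
comparison, and random coding loses $M/(ts^2)$. At $t=M/s$ both losses equal $1/s$.
The factor $s$ between $M$ and $t$ is the source of the term
$\frac12\log_2\kappa$.

\begin{theorem}[Gaussian Law for the BSC]\label{thm:bsc}
Consider $n\ge1$ uses of $\mathrm{BSC}(\delta)$.
\begin{enumerate}
\item[(i)] For all $\delta\in(0,\frac12)$ and $M>0$,
\begin{equation}\label{uniform}
\left|P^*(M)-Q\!\left(\frac{\kappa+\log_2s-\log_2M}{\sigma}\right)\right|
\le\frac2s.
\end{equation}
\item[(ii)] Uniformly over all $n$ and $\delta$ with $1\le\kappa\le n^{2/3}$,
\begin{equation}\label{expansion}
\log_2M^*(n,p_e)=\kappa-2\sqrt{\frac{2\kappa\delta(1-\delta)}{\ln2}}\,Q^{-1}(p_e)
+\frac12\log_2\kappa-\log_2p_e+\cO(1).
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bsc1}.
\end{proof}

Theorem~2 of \cite{FHJM} is \eqref{expansion} with the larger remainder
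$\cO(\log\log\kappa)$. Since $p_e$ is fixed, the term $-\log_2p_e$ could be
absorbed into either remainder. The following complement, which is not needed for
Theorem~\ref{thm:bsc}, justifies displaying it. Let $\phi$ be the standard normal
density.

\begin{proposition}[The Constant Term]\label{prop}
Let $z=Q^{-1}(p_e)$, and let $\mathcal E$ be the remainder in \eqref{expansion}. If
$\kappa\to\infty$ and $\kappa^{3/2}=o(n)$, then
\[
\limsup\left|\mathcal E-\log_2\frac{p_e\sqrt{2\ln2}}{\phi(z)}\right|\le\log_2e.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:bsc2}.
\end{proof}

As $p_e\to0$ we have $\phi(z)/p_e\sim\sqrt{2\ln(1/p_e)}$. Thus $-\log_2p_e$ gives
the dependence of the constant term on $p_e$ up to order $\log\log(1/p_e)$.

\section{Conclusion and Future Work}\label{sec:con}

Both low-capacity laws follow from a union bound, a counting argument, and a short
estimate for a likelihood ratio. For the BSC, Proposition~\ref{prop} confines the
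constant term to an interval of two nats, and we have not determined its exact
value. It would also be useful to have an analogue of \eqref{uniform} for all
binary-input symmetric channels that shows the passage from Poisson to Gaussian
behavior.

\begin{thebibliography}{99}

\bibitem{FHJM} M.~Fereydounian, H.~Hassani, M.~V. Jamali, and H.~Mahdavifar,
``Channel coding at low capacity,'' arXiv:1811.04322.

\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in
the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5,
pp.~2307--2359, 2010.

\bibitem{Elias} P.~Elias, ``Coding for two noisy channels,'' in \emph{Proc. 3rd
London Symp. Inf. Theory}, 1955, pp.~61--76.

\bibitem{ZH} V.~Zacharovas and H.-K. Hwang, ``A Charlier--Parseval approach to
Poisson approximation and its applications,'' \emph{Lithuanian Math. J.}, vol.~50,
no.~1, pp.~88--119, 2010.

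\bibitem{BV} I.~S. Borisov and I.~S. Vorozheikin, ``Accuracy of approximation in
the Poisson theorem in terms of the $\chi^2$-distance,'' \emph{Siberian Math. J.},
vol.~49, no.~1, pp.~5--17, 2008.

\bibitem{Z} V.~Zacharovas, ``Poisson approximation in $\chi^2$ distance by
Chen--Stein approach,'' arXiv:2109.04982, 2021.

\bibitem{KHJ} I.~Kontoyiannis, P.~Harremo\"es, and O.~Johnson, ``Entropy and the
law of small numbers,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~2,
pp.~466--472, 2005.

\bibitem{DSW} L.~D\"umbgen, R.~J. Samworth, and J.~A. Wellner, ``Bounding
distributional errors via density ratios,'' arXiv:1905.03009, 2019.

\bibitem{Tal} M.~Talagrand, ``The missing factor in Hoeffding's inequalities,''
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, vol.~31, no.~4, pp.~689--702,
1995.

\bibitem{Pol} Y.~Polyanskiy, ``Channel coding: non-asymptotic fundamental limits,''
Ph.D. dissertation, Princeton University, 2010.

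\bibitem{Moulin} P.~Moulin, ``The log-volume of optimal codes for memoryless
channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory},
vol.~63, no.~4, pp.~2278--2313, 2017.

\bibitem{EF} N.~Elkayam and M.~Feder, ``A pairwise-error-probability framework for
one-shot information theory,'' arXiv:2608.06577, 2026.

\bibitem{Wolf} J.~Wolfowitz, \emph{Coding Theorems of Information Theory}, 3rd~ed.
New York: Springer, 1978.

\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,''
\emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.

\bibitem{Chen} L.~H.~Y. Chen, ``Poisson approximation for dependent trials,''
\emph{Ann. Probab.}, vol.~3, no.~3, pp.~534--545, 1975.

\bibitem{KS} V.~Korolev and I.~Shevtsova, ``An improvement of the Berry--Esseen
inequality with applications to Poisson and mixed Poisson random sums,''
\emph{Scand. Actuar. J.}, vol.~2012, no.~2, pp.~81--105, 2012.

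\bibitem{Wilde} M.~M. Wilde, ``Finite-blocklength classical communication over the
quantum erasure channel with and without classical feedback,'' arXiv:2610.00440,
2026.

\end{thebibliography}

\appendix

\section{Proofs for BEC}\label{app:bec}

Let $S\sim\mathrm{Binomial}(n,1-\epsilon)$ be the number of unerased bits, and let
$X\sim\mathrm{Poisson}(\kappa)$. Their likelihood ratio is
\begin{equation}\label{L}
L(r)=\frac{\Pr\{S=r\}}{\Pr\{X=r\}}
=\frac{n!}{(n-r)!\,n^r}\,\epsilon^{n-r}e^{\kappa}\qquad(0\le r\le n),
\end{equation}
with $L(r)=0$ for $r>n$. Thus $\E[h(S)]=\E[L(X)h(X)]$ for every function $h$ on the
nonnegative integers. Write $\Delta h(r)=h(r+1)-h(r)$. The first lemma is
classical.

\begin{lemma}[Parseval Identity]\label{parseval}
If $h$ has finite support, then
\[
\E[h(X)^2]=\sum_{k\ge0}\frac{\kappa^k}{k!}\bigl(\E[\Delta^kh(X)]\bigr)^2.
\]
\end{lemma}
\begin{proof}
For $e_x(r)=x^r$ we have $\E[\Delta^ke_x(X)]=(x-1)^ke^{\kappa(x-1)}$. Hence
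\[
\sum_{k\ge0}\frac{\kappa^k}{k!}\,\E[\Delta^ke_x(X)]\,\E[\Delta^ke_y(X)]
=e^{\kappa(xy-1)}=\E[e_x(X)e_y(X)],
\]
locally uniformly in $(x,y)\in\mathbb C^2$. Comparing coefficients of $x^iy^j$
shows that the two outer expressions remain equal when $e_x,e_y$ are replaced by
the indicators of $\{i\},\{j\}$. Multiply by $h(i)h(j)$ and sum over $i,j$.
\end{proof}

\begin{lemma}[The Likelihood Ratio]\label{ratio}
We have \textup{(i)} $L\le1/\epsilon$ and \textup{(ii)}
$\E[(L(X)-1)^2]\le(1-\epsilon)^2/(2\epsilon^2)$.
\end{lemma}
\begin{proof}
(i) First, $L(0)=(\epsilon e^{1-\epsilon})^n\le1$. The numbers
$c_k=k^ke^{-k}/(k-1)!$ increase, since $c_{k+1}/c_k=(1+1/k)^{k+1}/e>1$. For
$1\le r\le n$, put $k=n-r+1$. As $x^ke^{-x}$ is maximized on $x>0$ at $x=k$,
formula \eqref{L} gives
\[
\epsilon L(r)=\frac{(n\epsilon)^ke^{-n\epsilon}}{(k-1)!\,c_n}
\le\frac{c_k}{c_n}\le1.
\]

(ii) By \eqref{L}, for all $r\ge0$,
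\[
\Delta L(r)=L(r)\,\frac{\kappa-r}{n\epsilon}.
\]
Put $a_k=\frac{\kappa^k}{k!}(\E[\Delta^kL(X)])^2$. Then $a_0=1$, and $a_1=0$
because $\E[S]=\kappa$. Apply Lemma~\ref{parseval} to $L$ and to $\Delta L$ to get
\[
2\,\E[(L(X)-1)^2]=2\sum_{k\ge2}a_k\le\sum_{k\ge1}ka_k
=\kappa\,\E[(\Delta L(X))^2]
=\frac{\kappa\,\E[L(S)(S-\kappa)^2]}{(n\epsilon)^2}.
\]
By (i) and $\operatorname{Var}S=\kappa\epsilon$, the last expression is at most
$\kappa^2/(n\epsilon)^2=(1-\epsilon)^2/\epsilon^2$.
\end{proof}

By Lemma~\ref{ratio}(ii), \eqref{alphas}, and the Cauchy--Schwarz inequality, every
bounded $h$ satisfies
\begin{equation}\label{transfer}
\bigl|\E[h(S)]-\E[h(X)]\bigr|=\bigl|\E[(L(X)-1)h(X)]\bigr|
\le\alpha_1\sqrt{\E[h(X)^2]}.
\end{equation}

\begin{proof}[\bf Achievability Bound of Theorem~\ref{thm:bec}]
Let $M=M_1$. Use a random code and decode to any codeword that agrees with the
unerased bits. Given $S=r$, each competitor agrees with probability $2^{-r}$.
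Therefore $P^*(M)\le\E[f(S)]$, where
\[
f(r)=\min\{1,M2^{-r}\}=\one\{r<\log_2M\}+\tau(r),\qquad
\tau(r)=M2^{-r}\one\{r\ge\log_2M\}.
\]
Summing against the Poisson weights gives $\E[f(X)]=\fP_1(M)$. Apply
\eqref{transfer} to the indicator and Lemma~\ref{ratio}(i) to $\tau$:
\begin{equation}\label{ach}
P^*(M)\le\fP_1(M)+\alpha_1\sqrt{\cP_\kappa(\log_2M)}
+\frac{1-\epsilon}{\epsilon}\,\E[\tau(X)].
\end{equation}
The function $f$ is nonincreasing, and $f(r+1)=f(r)/2$ for $r\ge\log_2M$. Hence
$\tau\le-2\Delta f$. Shifting the index of summation gives Chen's identity
$\kappa\,\E[f(X+1)]=\E[Xf(X)]$ \cite{Chen}. Thus
\[
\E[\tau(X)]\le-2\,\E[\Delta f(X)]=\frac2\kappa\,\E[(\kappa-X)f(X)]
\le\frac{2}{\sqrt\kappa}\sqrt{\fP_1(M)},
\]
where the last step uses Cauchy--Schwarz, $\operatorname{Var}X=\kappa$, and
$f^2\le f$. By \eqref{alphas}, the last term of \eqref{ach} is therefore at most
$2\alpha_2\sqrt{\fP_1(M)}$. Now \eqref{M1} gives $P^*(M_1)\le p_e$, and
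\eqref{equiv} gives $M^*(n,p_e)\ge M_1$.
\end{proof}

\begin{proof}[\bf Converse Bound of Theorem~\ref{thm:bec}]
Let $M=M_2$. An erasure pattern that leaves $r$ bits allows only $2^r$ outputs, so
under it at most $2^r$ messages are decoded correctly. Therefore
$P^*(M)\ge\E[g(S)]$, where $g(r)=\max\{0,1-2^r/M\}$. We have $\E[g(X)]=\fP_2(M)$
and $g(r)^2\le\one\{r<\log_2M\}$. By \eqref{transfer} and \eqref{M2},
\[
P^*(M)\ge\fP_2(M)-\alpha_1\sqrt{\cP_\kappa(\log_2M)}
\ge p_e+\alpha_2\sqrt{\fP_2(M)}>p_e,
\]
since \eqref{M2} forces $\fP_2(M)>0$. By \eqref{equiv}, $M^*(n,p_e)<M_2$.
\end{proof}

\section{Proofs for BSC}\label{app:bsc}

We use the Berry--Esseen theorem with the constant $\frac12$, which is admissible
by \cite{KS}. Any other absolute constant would change only the number $2$ in
\eqref{uniform}.

\begin{theorem}[Berry--Esseen]\label{BE}
Let $Y_1,\dots,Y_n$ be i.i.d.\ with mean $0$, variance $1$, and $\E|Y_1|^3<\infty$.
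For every real $x$,
\[
\bigl|\Pr\{Y_1+\dots+Y_n\ge x\sqrt n\}-Q(x)\bigr|\le\frac{\E|Y_1|^3}{2\sqrt n}.
\]
\end{theorem}

Complementing the output replaces $\delta$ by $1-\delta$ and changes neither side
of \eqref{expansion}, so we assume $\delta<\frac12$ throughout. Let
$S\sim\mathrm{Binomial}(n,\delta)$ be the number of flipped bits, and put
$b(r)=\Pr\{S=r\}$ for $r\in\mathbb Z$. The third absolute central moment of a
Bernoulli variable is at most its variance. Hence Theorem~\ref{BE} gives
\begin{equation}\label{be}
\bigl|\Pr\{S\ge n\delta+xv\}-Q(x)\bigr|\le\frac1{2v},\qquad b(r)\le\frac1v.
\end{equation}
The second bound follows from the first because $Q$ is continuous. This standard
shortcut is also used, for example, in \cite{Wilde}.

\subsection{Proof of Theorem~\ref{thm:bsc}}\label{app:bsc1}

For $r\in\mathbb Z$, let $\Lambda(r)=2^n\delta^r(1-\delta)^{n-r}$. Then
\begin{equation}\label{Lambda}
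\Lambda(r+1)=\rho\,\Lambda(r),\qquad
\log_2\Lambda(r)=\kappa-\sigma\,\frac{r-n\delta}{v}.
\end{equation}
Fix $t>0$, and let $R$ be the largest integer with $\Lambda(R)>t$. The event
$\{S>R\}$ is the event $\{\Lambda(S)\le t\}$, so \eqref{be} and \eqref{Lambda} give
\begin{equation}\label{tail}
\left|\Pr\{S>R\}-Q\!\left(\frac{\kappa-\log_2t}{\sigma}\right)\right|\le\frac1{2v}.
\end{equation}

\paragraph{Achievability bound.}
Use a random code and decode to a nearest codeword. An error requires that $S>R$,
or that $S\le R$ and some competitor lie within distance $S$ of the output. A
competitor lies at a given distance $j\le R$ with probability
\[
2^{-n}\binom nj=\frac{b(j)}{\Lambda(j)}\le\frac{b(j)\rho^{R-j}}{t}.
\]
By the union bound and $b\le1/v$,
\begin{equation}\label{upper}
P^*(M)-\Pr\{S>R\}\le\frac Mt\sum_{j\le r\le R}b(j)b(r)\rho^{R-j}
\le\frac{M}{tv^2}\sum_{k\ge0}(k+1)\rho^k=\frac{M}{ts^2}.
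\end{equation}

\paragraph{Converse bound.}
Take any code with $\lceil M\rceil$ messages. An output at distance $r>R$ from the
transmitted word has conditional probability $2^{-n}\Lambda(r)\le2^{-n}t$. Each of
the $2^n$ outputs is decoded to a single message, and that message is sent with
probability at most $1/M$. So the probability that $S>R$ and decoding succeeds is
at most $t/M$. Hence
\begin{equation}\label{lower}
P^*(M)-\Pr\{S>R\}\ge-\frac tM.
\end{equation}
Set $t=M/s$ in \eqref{tail}, \eqref{upper}, and \eqref{lower}. The left side of
\eqref{uniform} is then at most $1/s+1/(2v)$. Since $s\le v$, this proves (i).

\paragraph{The expansion.}
For bounded $\kappa\ge1$, all terms of \eqref{expansion} are bounded, because
Fano's inequality gives $0\le\log_2M^*(n,p_e)\le(\kappa+1)/(1-p_e)$. So let
$\kappa\to\infty$ with $\kappa^{3/2}\le n$. Then $\kappa/n\to0$, and therefore
$u=1-2\delta\to0$. Taylor's formula gives
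\[
\frac\kappa n=\frac{u^2}{2\ln2}\bigl(1+\cO(u^2)\bigr),\qquad
\ln\frac1\rho=\ln\frac{1+u}{1-u}=2u\bigl(1+\cO(u^2)\bigr).
\]
It follows that
\begin{equation}\label{taylor}
\sigma=2\sqrt{\frac{2\kappa\delta(1-\delta)}{\ln2}}
+\cO\!\left(\frac{\kappa^{3/2}}n\right),\qquad
s=u\sqrt{n\rho}\sim\sqrt{2\kappa\ln2},\qquad
\frac\sigma s\to\log_2e.
\end{equation}
Once $2/s<\min\{p_e,1-p_e\}$, part (i) and \eqref{equiv} give
\[
-\sigma Q^{-1}\!\left(p_e-\frac2s\right)\le\log_2M^*(n,p_e)-\kappa-\log_2s
\le-\sigma Q^{-1}\!\left(p_e+\frac2s\right).
\]
As $Q^{-1}$ is Lipschitz near $p_e$, both bounds equal
$-\sigma Q^{-1}(p_e)+\cO(\sigma/s)$. Substituting \eqref{taylor} and using
$\log_2p_e=\cO(1)$ proves (ii).\qed

\subsection{Proof of Proposition~\ref{prop}}\label{app:bsc2}

Fix a real number $c$, and choose $t$ and $M$ by
\[
\log_2t=\kappa-\sigma\left(z-\frac cs\right),\qquad M=\frac{ts}{\phi(z)}.
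\]
We have $s\to\infty$ and $s/v=1-\rho\to0$. Hence \eqref{Lambda} and \eqref{tail}
give
\[
R=n\delta+(z+o(1))v,\qquad \Pr\{S>R\}=p_e+(c+o(1))\,\frac{\phi(z)}s.
\]

We now evaluate the double sum in \eqref{upper}. The weights
$(1-\rho)^2\rho^{R-j}$ form a probability distribution on the integer pairs
$j\le r\le R$. Under it, $R-j$ has mean $2\rho/(1-\rho)\le2v/s$. By Markov's
inequality, $j$ and $r$ lie within $v/\sqrt s$ of $R$ outside a set of weight
$o(1)$. The de Moivre--Laplace theorem states that
$v\,b(r)=\phi((r-n\delta)/v)+o(1)$ as $n\to\infty$, uniformly for
$\delta\in[\frac14,\frac12]$ and $r=n\delta+\cO(v)$. Since also $v\,b\le1$
everywhere,
\[
s^2\sum_{j\le r\le R}b(j)b(r)\rho^{R-j}
=\sum_{j\le r\le R}(1-\rho)^2\rho^{R-j}\cdot v\,b(j)\cdot v\,b(r)
\longrightarrow\phi(z)^2.
\]
Now \eqref{lower} and the first inequality of \eqref{upper} read
\[
c-1+o(1)\le\frac{s}{\phi(z)}\bigl(P^*(M)-p_e\bigr)\le c+1+o(1).
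\]
By \eqref{equiv}, eventually $M^*(n,p_e)\ge M$ if $c<-1$, and $M^*(n,p_e)<M$ if
$c>1$. Finally,
\[
\log_2M=\kappa-\sigma z+\log_2\frac{s}{\phi(z)}+\frac{c\sigma}{s}.
\]
Substitute \eqref{taylor}, where now $\kappa^{3/2}/n\to0$, and let $c$ approach
$-1$ from below and $1$ from above.\qed

\end{document}
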